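\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{prop}[equation]{Proposition}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{exa}[equation]{Example}
\numberwithin{equation}{section}

\newcommand{\CP}{\mathit{CP}}
\newcommand{\BU}{\mathit{BU}}
\newcommand{\BT}{\mathit{BT}}
\newcommand{\Td}{\operatorname{Td}}
\newcommand{\Bl}{\operatorname{Bl}}
\newcommand{\Om}{\varOmega}
\newcommand{\rOm}{\widetilde{\varOmega}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}

\begin{document}

\title[Bott Towers and Toric Cobordism Classes]
{Bott Towers and the Cobordism Classes\\ of Toric Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Bott towers, Chern numbers, complex cobordism, $g$-theorem,
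toric varieties}

\begin{abstract}
We ask which complex cobordism classes contain a smooth projective toric
variety, and answer the question up to constants in every dimension.
Stanley's $g$-theorem restricts the $\chi_y$-genus of such a class. We
prove that once the genus lies sufficiently far inside Stanley's region,
every class with that genus contains a toric variety, whatever its
remaining Chern numbers. It follows that toric classes have density one
among those of Todd genus $1$ and nonnegative $g$-vector, and that the
hard Lefschetz theorem accounts for all linear inequalities between the
Chern numbers of toric varieties. The proof places generalised Bott
towers in the exceptional locus over a fixed point, and uses them to vary
Chern numbers linearly while the Betti numbers stay constant.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

At the International Congress of 1958, Hirzebruch \cite{hi} asked which
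systems of Chern numbers belong to connected nonsingular algebraic
varieties. Forty years later his question became one of the sources of
toric topology, when Buchstaber and Ray \cite{br1,br2} used projective
bundles over Bott towers to show that every complex cobordism class of
real dimension greater than $2$ contains a quasitoric manifold; see also
\cite{bpr}. Their representatives carry twisted stably complex
structures, and need not be algebraic. Civan and Ray \cite{cr} compared
the twisted structures on a Bott tower with the algebraic one, and left
open the wider part played by the towers in cobordism theory. We apply
them here to the algebraic form of the toric problem, posed by Wilfong
\cite{wi1}: \emph{which complex cobordism classes contain a smooth
projective toric variety?} We call such classes \emph{toric}.

From now on dimensions are complex, toric varieties are smooth and
projective, and $\Om_n$ denotes the cobordism group $\Om^U_{2n}$. For
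$\alpha\in\Om_n$ we write the $\chi_y$-genus at $y=-t$ as
$h(\alpha;t)=\sum h_kt^k$. Thus $h_0$ is the Todd genus $\Td$, and
$h_k=h_{n-k}$. We put $\nu=\lfloor n/2\rfloor$, and
$g_k=h_k-h_{k-1}$ for $1\leq k\leq\nu$. For a toric variety $h_k$ is the
$2k$th Betti number, and Stanley's theorem \cite{sta} implies that
\begin{equation}\label{nec}
\Td=1,\qquad g_k\geq0\quad(k\leq\nu),\qquad
g_{k+1}\leq g_k^{1+1/k}\quad(k<\nu).
\end{equation}
Our main result, Theorem \ref{main}, is a converse. For every $n\geq3$ it
provides positive constants $C$ and $\varepsilon$ such that a class in
$\Om_n$ is toric whenever
\begin{equation}\label{suf}
\Td=1,\qquad g_k\geq C\quad(k\leq\nu),\qquad
g_{k+1}\leq\varepsilon\,g_k^{1+1/k}\quad(k<\nu).
\end{equation}
These conditions involve just $\nu+1$ linear combinations of the Chern
numbers, whose total number is the number $p(n)$ of partitions of $n$.
All the others are free, subject only to the congruences which hold on
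every stably complex manifold. We deduce that almost every class with
$\Td=1$ and $g_k\geq0$ is toric, and determine all linear inequalities
satisfied by toric classes. Stanley's conditions are not themselves
sufficient, as we explain in Section \ref{classes}. We do not find the
best constants, or describe the toric classes which lie between
\eqref{nec} and \eqref{suf}.

The closest earlier work is Wilfong's \cite{wi1}. He derived the
obstructions which come from the $g$-theorem, listed the toric classes
for $n\leq3$, and found $g$-vectors in dimension $4$ for which there is
no further obstruction. In arbitrary dimensions, attention has centred on
the single Chern number which detects polynomial generators of $\Om_*$.
Following Johnston's use of blow-ups inside exceptional divisors
\cite{jo}, Wilfong \cite{wi2} and Solomadin and Ustinovskiy \cite{su}
proved that the generators may be chosen toric. We borrow their device of
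modifying a variety over one point. The idea of varying a bundle so as to
change Chern numbers at constant Betti numbers appears in Kotschick's
work \cite{ko}, where it shows that certain Chern numbers are unbounded.
Our task is to attain every value of all of them simultaneously.

Blow-ups alone cannot achieve this. Each equivariant blow-up raises $g_1$
by one, so a given toric variety yields only finitely many others with
prescribed Betti numbers. We therefore twist a fixed toric surface by a
line bundle $L$ over a fixed base $B$. The resulting cobordism class is a
polynomial in $L$, and would be affine linear along any family of classes
in $H^2(B)$ whose products all vanish. The Hodge index theorem allows at
most one such direction. The central point of the proof is that the
products need only vanish \emph{in cobordism}, and that this may be
arranged in as many directions as we please.

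The sections are arranged in the following way.

Section \ref{char} recalls what we need about characteristic numbers, and
about the generators of Buchstaber and Ray. In Section \ref{local} we
show that every generalised Bott manifold appears over a fixed point,
with almost arbitrary normal bundle. Section \ref{line} applies this to
construct the base $B$, and Section \ref{twist} uses the base to fill an
entire coset of the kernel of $\chi_y$ with toric classes. In Section
\ref{betti} we prescribe Betti numbers by further blow-ups. The main
theorem and its consequences follow in Section \ref{classes}.

\section{Characteristic Numbers}\label{char}

We begin with standard facts about complex cobordism, for which we refer
to \cite{ad,bp,sto}. The toric geometry that we use may be found in
\cite{fu}.

The groups $\Om_m$ are free abelian and detected by Chern numbers, and
products of projective spaces give a basis for $\Om_m\otimes\bQ$. Any
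real symmetric function $\psi$ defines a stable characteristic class
$\psi(\xi)$, by evaluation on Chern roots. If $\psi$ is nonzero and
homogeneous of degree $m$, it follows that the number
$\psi[S]=\int_S\psi(\tau(S))$ is nonzero for some $m$-dimensional product
$S$ of projective spaces. There is a series
$Q(x)=1+q_1x+q_2x^2+\cdots$, with $q_i\in\Om_i\otimes\bQ$, whose
multiplicative class satisfies
\begin{equation}\label{univ}
[M]=\int_MQ(\tau(M))
\end{equation}
for every closed stably complex manifold $M$; see \cite{bv}, for example.
The $q_i$ are polynomial generators of $\Om_*\otimes\bQ$.

The polynomial $h(\alpha;t)$ is multiplicative. On
$(\CP^1)^{n-2i}\times(\CP^2)^i$ it equals $(1+t)^{n-2i}(1+t+t^2)^i$, and
for $0\leq i\leq\nu$ these form a basis for the integral polynomials with
$h_k=h_{n-k}$. So there is an exact sequence
\begin{equation}\label{jn}
0\longrightarrow J_n\longrightarrow\Om_n
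\xrightarrow{\;(\Td,\,g_1,\dots,g_\nu)\;}\bZ^{\nu+1}\longrightarrow0,
\end{equation}
in which $J_n$ is the kernel of $\chi_y$, and these products span a
complement to $J_n$. We abbreviate $(g_1,\dots,g_\nu)$ to $g$.

For a toric variety, Stanley \cite{sta} proved that $g_k$ counts the
monomials of degree $k$ in some set which is closed under division. Write
such a monomial as a nondecreasing sequence of indices. Deleting any one
term gives another, so the Loomis--Whitney inequality \cite{lw} yields
$g_{k+1}^k\leq g_k^{k+1}$. This is the form quoted in \eqref{nec}.

Manifolds equipped with $r$ complex line bundles define classes
$[M;L_1,\dots,L_r]$ in the bordism group $\Om_m(\BT^r)$. The
$\Om_*$-module $\Om_*(\BT^r)$ is free on the products of $r$ projective
spaces, equipped with the bundles $\cO(1)$ of their factors. Forming the
sum of the bundles maps it onto $\Om_*(\BU(r))$. We write
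$\rOm_m(\BT^r)$ for the kernel of the forgetful map to $\Om_m$, and
define the \emph{reduced class}
\[
\langle M;L_1,\dots,L_r\rangle=[M;L_1,\dots,L_r]-[M;\cO,\dots,\cO].
\]
The reduced group is free abelian, and every real linear functional on it
takes the form
\begin{equation}\label{func}
\langle M;L_1,\dots,L_r\rangle\longmapsto
\sum_{I\neq0}\int_M\psi_I(\tau(M))\,l_1^{i_1}\cdots l_r^{i_r}
\end{equation}
for unique symmetric functions $\psi_I$ of degree $m-|I|$. Here
$I=(i_1,\dots,i_r)$, and $l_j=c_1(L_j)$.

Let $Z$ be a complex submanifold of codimension $c$ in a compact complex
manifold $X$, with normal bundle $N$. Hitchin \cite[\S4.5]{hit} identified
\[
\varDelta(Z,N)=[\Bl_ZX]-[X],
\]
up to sign, with the class of $\CP(N\oplus\bC)$ endowed with the stable
tangent bundle $\tau(Z)\oplus(N\otimes\cO(1))\oplus\cO(-1)$; see also
\cite[\S2.2]{su}. So $\varDelta(Z,N)$ is independent of $X$, and its Chern
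numbers are characteristic numbers of the pair $(Z,N)$. In particular,
$\varDelta$ is a homomorphism $\Om_{n-c}(\BU(c))\to\Om_n$. We also recall
that
\begin{equation}\label{hblow}
h(\Bl_ZX;t)=h(X;t)+(t+\dots+t^{c-1})\,h(Z;t)
\end{equation}
for projective $X$.

A \emph{generalised Bott tower} starts from a point, and each later stage
is the space $\CP(L_1\oplus\dots\oplus L_r)$ of lines in a sum of
algebraic line bundles over its predecessor. We call the stages
\emph{generalised Bott manifolds}. They are toric varieties, and are
closed under products. The Bott towers of \cite{cr} have $r=2$ throughout.
The following result is due to Buchstaber and Ray \cite{br1}, and we
include the short calculation.

\begin{lem}\label{gens}
The group $\Om_m$ is generated by generalised Bott manifolds, and
$\Om_m(\BU(c))$ by generalised Bott manifolds equipped with sums of $c$
algebraic line bundles.
\end{lem}
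\begin{proof}
Consider the Bott tower of bounded flag manifolds
$B_k=\CP(\cO\oplus\gamma_{k-1})$, where $\gamma_k$ is tautological and
$\gamma_0=\cO$. Topologically, $\cO\oplus\gamma_{k-1}$ splits as
$\gamma_k\oplus\gamma_k'$, where
$\gamma'_k=\gamma_{k-1}\otimes\gamma_k^{-1}$. Hence
$\gamma_i\oplus\gamma_1'\oplus\dots\oplus\gamma_i'$ is trivial, and
$x=c_1(\gamma_i)$ satisfies $\int_{B_i}x^i=(-1)^i$.

For $2\leq i\leq j$, projectivise
$\gamma_1'\oplus\dots\oplus\gamma_i'\oplus\cO^{j-i}$ over $B_i$. The
result has dimension $m=i+j-1$. If $u=c_1(\cO(1))$, then integration along
the fibre sends $u^{j-1}$ to $1$, $u^j$ to $x$, and higher powers to $0$.
The $m$th power sum of the Chern roots is $(j+1)u^m-(u+x)^m$, so the
Milnor number $s_m$ is $\pm\binom{m+1}{i}$. Since $s_m[\CP^m]=m+1$, the
criterion of Milnor and Novikov shows that some integral combination of
generalised Bott manifolds is a polynomial generator in each dimension.
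The first claim follows by taking products, and the second from the
description of $\Om_*(\BT^c)$.
\end{proof}

\section{Local Modifications}\label{local}

In this section we examine the subvarieties which may be created by
blowing up over a single fixed point. We write tensor products of line
bundles additively.

A \emph{local modification} $Y\to\bC^n$ is a finite sequence of blow-ups
along compact torus-invariant subvarieties; the centres necessarily lie
over the origin. Every fixed point of an $n$-dimensional toric variety $X$
has an invariant chart $\bC^n$, so we may \emph{insert} $Y$ at that point,
and obtain another toric variety. The change $\delta(Y)$ in cobordism
class is the sum of the elements $\varDelta(Z,N)$ over the successive
centres, and is independent of $X$. It has Todd genus $0$. We let
$A_n\subset\Om_n$ denote the additive monoid generated by the
$\delta(Y)$. Repeated insertion shows that
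\begin{equation}\label{add}
\text{$\alpha+a$ is toric whenever $\alpha$ is toric and $a\in A_n$.}
\end{equation}

A compact invariant subvariety $Z\subset Y$ of codimension $c$ is the
transverse intersection of $c$ invariant prime divisors $D_i$. Its normal
bundle is the sum of the line bundles $L_i=\cO(D_i)|_Z$. We say that
$(Z;L_1,\dots,L_c)$ \emph{occurs} if it arises in this fashion, up to
isomorphism, in some local modification. The order of the $L_i$ is
immaterial.

\begin{lem}\label{moves}
If $(Z;L_1,\dots,L_c)$ occurs, then so do
\begin{enumerate}
\item $(Z;L_1-G,\dots,L_c-G)$, for any effective divisor $G$ on $Z$;
\item $(\CP(L_1\oplus\dots\oplus L_r);\lambda,L_{r+1}-\lambda,\dots,
L_c-\lambda)$, for any $1\leq r\leq c$, where $\lambda$ is the
tautological line bundle.
\end{enumerate}
\end{lem}
\begin{proof}
An effective divisor on $Z$ is linearly equivalent to a sum of invariant
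prime divisors, so in (1) we may assume that $G$ is invariant and prime.
Blow it up in $Y$, with exceptional divisor $E$. The strict transforms of
the $D_i$ have classes $D_i-E$. They intersect in a copy of $Z$, on which
$E$ restricts to $G$.

In (2) there is nothing to prove if $c=1$. Otherwise we blow up $Z$. The
exceptional divisor $E$ is $\CP(L_1\oplus\dots\oplus L_c)$, and its normal
bundle is tautological. The strict transform of $D_i$ has class $D_i-E$,
and meets $E$ in the subbundle which omits $L_i$. So it suffices to
intersect $E$ with the strict transforms of $D_{r+1}$, \dots, $D_c$.
\end{proof}

\begin{prop}\label{place}
Let $Z$ be a generalised Bott manifold, and $c\geq1$. There exist line
bundles $K_1$, \dots, $K_c$ over $Z$ such that
$(Z;K_1-G_1,\dots,K_c-G_c)$ occurs for all effective divisors
$G_1$, \dots, $G_c$.
\end{prop}
\begin{proof}
Suppose first that some $(Z;L_1,\dots,L_c)$ occurs. Apply Lemma
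\ref{moves}(1) with the divisor $G_i$, followed by Lemma \ref{moves}(2)
with $r=1$ and the $i$th bundle placed first. The effect is
\[
L_i\longmapsto L_i-G_i,\qquad L_j\longmapsto L_j-L_i\quad(j\neq i).
\]
Perform these operations for $i=1$, \dots, $c$ in turn. When we reach the
$i$th step, the $i$th entry is independent of $G_1$, \dots, $G_{i-1}$. So
the final entries have the form $K_i-G_i$, with the $K_i$ independent of
all the divisors.

It remains to show that $Z$ occurs with some $c$ bundles, which we do by
induction on the height of the tower, for all $c$ at once. A point occurs
as the origin of $\bC^c$. Now let $Z=\CP(N_1\oplus\dots\oplus N_r)$ over
$Z'$, and apply the proposition to $Z'$ in codimension $c+r-1$, giving
bundles $K_i'$. Choose an ample bundle $H$ for which each $K'_i-N_i+H$ is
effective, where $i\leq r$. Then $Z'$ occurs with first entries $N_1-H$,
\dots, $N_r-H$. Their sum has projectivisation $Z$, and Lemma
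\ref{moves}(2) completes the step.
\end{proof}

Our first application will take care of the congruences between Chern
numbers.

\begin{prop}\label{group}
Every element of $\Om_n$ with Todd genus $0$ is a difference of two
elements of $A_n$.
\end{prop}
\begin{proof}
Let $\varGamma$ be the group generated by $A_n$. If $(Z;L_1,\dots,L_c)$
occurs in dimension $n$, with $c\geq2$, then
$\varDelta(Z,\bigoplus L_i)$ is a difference $\delta(Y')-\delta(Y)$, and
lies in $\varGamma$.

Now take any generalised Bott manifold $Z$ of dimension $n-c$, and
arbitrary line bundles $L_i$. Choose a very ample $H$ for which every
$K_i-L_i+H$ is effective. The function
\[
P(s)=\varDelta\Big(Z,\bigoplus_{i=1}^c(L_i-sH)\Big)
\]
is a polynomial in $s$, and lies in $\varGamma$ for all integers $s\geq1$
by Proposition \ref{place}. A sufficiently high finite difference of $P$
vanishes, so $P(0)$ also lies in $\varGamma$. By Lemma \ref{gens},
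$\varGamma$ therefore contains the whole image of $\varDelta$, for every
$c\geq2$.

The weak factorisation theorem \cite{akmw} states that birational smooth
complex projective varieties are related by a sequence of blow-ups and
blow-downs of smooth projective varieties along smooth centres. So
$\varGamma$ contains $[X]-[\CP^n]$ for every generalised Bott manifold $X$
of dimension $n$. These manifolds have Todd genus $1$ and generate
$\Om_n$, so the differences generate the kernel of $\Td$.
\end{proof}

\section{Line Bundles}\label{line}

We next construct a single toric variety whose line bundles represent a
whole lattice of bordism classes.

Let $Y\to\bC^m$ be a local modification, and let $E$ and $E'$ be integral
combinations of its compact invariant divisors. Insert $Y$ into a toric
variety, and form the reduced class of the bundles $\cO(E)$ and $\cO(E')$.
Each term of \eqref{func} may be evaluated on the compact divisors, so the
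result
\[
\langle Y;E,E'\rangle\in\rOm_m(\BT^2)
\]
is independent of the ambient variety. We call it a \emph{local class}. If
several modifications are inserted at distinct fixed points and their
divisors are added, then the local classes add, because the supports are
disjoint.

When $m=2$, every nonzero $E$ has negative square, so the local classes
lie in a half-space. No such restriction survives in higher dimensions.

\begin{prop}\label{cone}
If $m\geq3$, then every element of $\rOm_m(\BT^2)$ has a positive multiple
which is a sum of local classes.
\end{prop}
\begin{proof}
We shall prove that every nonzero real linear functional $\phi$ is
negative on some local class. The convex cone generated by the local
classes is then the whole of $\rOm_m(\BT^2)\otimes\bR$. Any lattice
element is a nonnegative combination of linearly independent local
classes, whose coefficients must be rational, and the result follows.

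Write $\phi$ in the form \eqref{func}, and let $d\geq1$ be the largest
value of $|I|$ for which $\psi_I\neq0$. Choose integers $a$ and $b$ such
that
\[
\psi=\sum_{i_1+i_2=d}a^{i_1}b^{i_2}\psi_{(i_1,i_2)}
\]
is nonzero; it has degree $m-d$. Suppose that $(W;M)$ occurs as a divisor
in $Y$, and put $\mu=c_1(M)$. Then $\phi\langle Y;atW,btW\rangle$ is a
polynomial of degree at most $d$ in the integer $t$, and the coefficient
of $t^d$ is
\begin{equation}\label{lead}
\int_W\psi(\tau(W)\oplus M)\,\mu^{d-1}.
\end{equation}
So it suffices to make \eqref{lead} negative, or merely nonzero if $d=1$.

Expand $\psi(\xi\oplus M)$ universally as $\sum_j\psi^{(j)}(\xi)\mu^j$.
Let $j$ be the largest index for which $\psi^{(j)}\neq0$, and put
$k=j+d-1$; then $\psi^{(j)}$ has degree $m-1-k$. If $d=m$, we have
$k=m-1\geq2$. If $d<m$, then $j\geq1$, since a nonzero homogeneous
symmetric function of positive degree cannot be independent of one of its
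variables. In all cases, therefore, either $k\geq2$ or $k=d=1$.

Choose a product $S$ of projective spaces, of dimension $m-1-k$, for which
$\psi^{(j)}[S]\neq0$. When $k=1$, let $V$ be $\CP^1$ and $G$ a point. When
$k\geq2$, let $V$ be the Bott manifold $\CP(\cO\oplus N)$ over
$(\CP^1)^{k-1}$, where $N=\cO(\pm1,1,\dots,1)$, and let $G$ be the section
with normal bundle $N$. Then
\[
\int_VG^k=\pm(k-1)!,
\]
and the sign is at our disposal. Put $W=S\times V$. By Proposition
\ref{place} there is a line bundle $K$ such that $(W;K-sG)$ occurs for
every integer $s\geq0$, where $G$ is pulled back to $W$. For these pairs
\eqref{lead} is a polynomial of degree $k$ in $s$, with leading
coefficient
\[
(-1)^k\,\psi^{(j)}[S]\int_VG^k.
\]
This is nonzero, and may be made negative when $k\geq2$. Taking $s$ large
completes the proof.
\end{proof}

We may now imitate, by local classes, the linear behaviour of line bundles
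over a factor $\CP^1$.

\begin{thm}\label{base}
For every $m\geq1$ there is an $m$-dimensional toric variety $B$ for which
the classes $\langle B;L\rangle$ of algebraic line bundles include a coset
of a subgroup of finite index in $\rOm_m(\BT)$.
\end{thm}
\begin{proof}
When $m=1$ the reduced class is determined by the degree, and we take
$\CP^1$.

When $m=2$ it is determined by the numbers $c_1l$ and $l^2$. Let $B$ be
obtained from $\CP^2$ by ten blow-ups at fixed points. In the usual
orthogonal basis $e_0$, \dots, $e_{10}$ of $H^2(B;\bZ)$ we have
$c_1=3e_0-e_1-\dots-e_{10}$, and $c_1^2=-1$. The classes $u=c_1+e_{10}$
and $v=e_9-e_{10}$ are orthogonal to $c_1$, and satisfy $u^2=0$, $uv=1$,
and $v^2=-2$. So $l=ac_1+bu+v$ has
\[
c_1l=-a\qquad\text{and}\qquad l^2=-a^2+2b-2,
\]
and we obtain every pair of integers of equal parity.

Now let $m\geq3$. For each integer $t$, the assignment
$(L,L')\mapsto L+tL'$ induces a homomorphism
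$\rho_t\colon\rOm_m(\BT^2)\to\rOm_m(\BT)$. Let $i$ range over the pairs
$(k,S)$, where $1\leq k\leq m$ and $S$ runs through the products of
projective spaces which form a basis for $\Om_{m-k}\otimes\bQ$. Define
\[
\xi_i=\langle S\times\CP^{k-1}\times\CP^1;\,L,L'\rangle,
\]
where $L$ and $L'$ are the bundles $\cO(1)$ of the second and third
factors. Since $c_1(L')^2=0$, all characteristic numbers of
$\rho_t(\xi_i)$ are affine linear in $t$. Hence
\begin{equation}\label{affine}
\rho_t(\xi_i)=\rho_0(\xi_i)+t\eta_i
\end{equation}
for some $\eta_i\in\rOm_m(\BT)$. The number $\int\psi\,l^j$ of $\eta_i$ is
$0$ when $j>k$, and $k\psi[S]$ when $j=k$. By triangularity, the $\eta_i$
form a basis for $\rOm_m(\BT)\otimes\bQ$.

Proposition \ref{cone} provides positive integers $n_i$, and finite sums
\[
n_i\xi_i=\sum_\kappa\langle Y_{i\kappa};E_{i\kappa},E'_{i\kappa}\rangle.
\]
Form $B$ by inserting all the $Y_{i\kappa}$ at distinct fixed points of a
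toric variety which has enough of them. Given integers $t_i$, let $L$ be
the line bundle of the divisor
$\sum_{i,\kappa}(E_{i\kappa}+t_iE'_{i\kappa})$. By additivity and
\eqref{affine},
\[
\langle B;L\rangle=\sum_i\rho_{t_i}(n_i\xi_i)
=\sum_in_i\rho_0(\xi_i)+\sum_it_in_i\eta_i,
\]
and these elements form the required coset.
\end{proof}

\section{Twisted Towers}\label{twist}

We convert line bundles into toric varieties by adding two stages of a
Bott tower, and blowing up once.

Given a line bundle $L$ over a toric variety $B$ of dimension $m$, let
$X_L$ be the blow-up of $\CP^1\times\CP(\cO\oplus L)$ along
$\{0\}\times\CP(\cO)$. The centre is an invariant copy of $B$, so $X_L$ is
a toric variety of dimension $m+2$. By \eqref{hblow},
\begin{equation}\label{hxl}
h(X_L;t)=(1+3t+t^2)\,h(B;t)
\end{equation}
for every $L$. We may also view $X_L$ as the bundle associated to $L$
whose fibre $F$ is the blow-up of $\CP^1\times\CP^1$ at a fixed point,
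with the circle acting on the second factor. In this form the definition
applies over any stably complex manifold $B$.

\begin{lem}\label{phi}
The formula $\varPhi\langle B;L\rangle=[X_L]-[B\times F]$ defines a
homomorphism $\varPhi\colon\rOm_m(\BT)\to J_{m+2}$, whose image has finite
index.
\end{lem}
\begin{proof}
Integrating \eqref{univ} along the fibre gives
\begin{equation}\label{classxl}
[X_L]=\int_BQ(\tau(B))\,f(l),
\end{equation}
where $f(x)=\sum_{k\geq0}f_kx^k$ is the equivariant integral of
$Q(\tau(F))$. Here $f_k$ lies in $\Om_{k+2}\otimes\bQ$, and $f_0=[F]$. So
$\varPhi$ is a well-defined homomorphism to $\Om_{m+2}$.

We calculate $f$ by localisation \cite{ab} for the full $2$-torus of $F$.
Write $q(x)$ for $Q(x)/x$. The fixed points of $\CP^1\times\CP^1$ have
weights $(\pm x,\pm y)$, and blowing up replaces the pair $(x,y)$ by
$(x,y-x)$ and $(y,x-y)$. The equivariant integral is therefore
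\[
\big(q(x)+q(-x)\big)\big(q(y)+q(-y)\big)+q(x)q(y-x)
+q(y)\big(q(x-y)-q(x)\big).
\]
Restriction to our circle sets $y=0$, and gives
\begin{equation}\label{fx}
f(x)=2q_1\big(q(x)+q(-x)\big)+q(x)q(-x)-q'(x).
\end{equation}
Hence $f_k\equiv-(k+2+(-1)^k)\,q_{k+2}$ modulo decomposables. It follows
that $[\CP^1]$, $[\CP^2]$, $f_1$, $f_2$, \dots\ are polynomial generators
of $\Om_*\otimes\bQ$.

For $k\geq1$ and any $S$, formula \eqref{classxl} shows that
\begin{equation}\label{triang}
\varPhi\langle S\times\CP^k;\cO(1)\rangle
=[S]\Big(f_k+\sum_{0<j<k}f_j\int_{\CP^k}Q(\tau(\CP^k))\,l^j\Big).
\end{equation}
When $S$ is a point, $\chi_y$ annihilates the left-hand side by
\eqref{hxl}. So $\chi_y(f_k)=0$ for all $k\geq1$, by induction, and
$\varPhi$ takes values in $J_{m+2}$. Since $\chi_y$ is injective on the
homogeneous polynomials in $[\CP^1]$ and $[\CP^2]$ of each dimension, the
ideal $J_*\otimes\bQ$ is generated by $f_1$, $f_2$, \dots. A second
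induction on $k$, using \eqref{triang}, shows that the rational image of
$\varPhi$ contains every multiple of every such $f_k$.
\end{proof}

\begin{thm}\label{coset}
For every $n\geq3$ there is a class $\alpha_0\in\Om_n$ such that every
element of $\alpha_0+J_n$ is toric.
\end{thm}
\begin{proof}
Take the variety $B$ of Theorem \ref{base}, with $m=n-2$. By Lemma
\ref{phi}, the toric classes $[X_L]$ include a coset $\beta+\varLambda$,
where $\varLambda$ has finite index in $J_n$. Choose representatives
$z_1$, \dots, $z_r$ for $J_n/\varLambda$. Proposition \ref{group} allows
us to write $z_i=a_i-b_i$, with $a_i$ and $b_i$ in $A_n$. If
$b=b_1+\dots+b_r$, then
\[
b+z_i=a_i+\sum_{j\neq i}b_j
\]
lies in $A_n$ for each $i$. So every element of
$\beta+\varLambda+b+z_i$ is toric by \eqref{add}. The union of these sets
is $\beta+b+J_n$.
\end{proof}

\begin{exa}\label{three}
Let $n=3$, and let $L$ have degree $a$ over $B=\CP^1$. Formula \eqref{fx}
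gives $f_1=-2q_3$, so the Chern numbers of $X_L$ are
\[
c_1^3=42-2a,\qquad c_1c_2=24,\qquad c_3=10.
\]
Since $c_1^3$ is even on $\Om_3$, this one family exhausts the classes
with $\Td=1$ and $g_1=3$.
\end{exa}

\section{Betti Numbers}\label{betti}

It remains to move the coset of Theorem \ref{coset}, by choosing elements
of $A_n$ with prescribed values of $g$. Throughout this section $n\geq3$
is fixed. We note that $g_k$ is the coefficient of $t^k$ in
$(1-t)h(\,\cdot\,;t)$, for $1\leq k\leq\nu$.

\begin{lem}\label{step}
There is a constant $C_1\geq1$ with the following property. For every
$1\leq j\leq\nu$ and every integer $N\geq0$, some $a\in A_n$ satisfies
\[
g_j(a)=N,\qquad g_k(a)=0\ \ (j<k\leq\nu),\qquad
0\leq g_k(a)\leq C_1N^{k/j}\ \ (1\leq k<j).
\]
\end{lem}
\begin{proof}
By \eqref{hblow}, blowing up a point changes $g$ by $(1,0,\dots,0)$. This
settles the case $j=1$, so let $j\geq2$. If we blow up the origin, and
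then an invariant $\CP^{j-1}$ in the exceptional divisor, we change $g$ by
\begin{equation}\label{unit}
(2,1,\dots,1,0,\dots,0),
\end{equation}
where the last nonzero entry is the $j$th.

For large $N$ we need a more economical construction. Starting at the
origin, blow up $n$ fixed points in succession, choosing each to lie on
the strict transforms of all previous exceptional divisors. We obtain
compact divisors $E_1$, \dots, $E_n$ with a common point. Put
\[
Z_i=E_{n-2i+1}\cap E_{n-2i+2}\quad(1\leq i\leq j),\qquad
Z_I=\bigcap_{i\in I}Z_i
\]
for each nonempty $I\subseteq\{1,\dots,j\}$. The subvariety $Z_I$ has
dimension $n-2|I|$. It first appears as a linear subspace of the last of
the divisors which define it, and is then blown up at
$p_I=2(\min I-1)$ points. Since $p_I>0$ forces $|I|<\nu$, we deduce that
\begin{equation}\label{hzi}
t^{|I|}(1-t)\,h(Z_I;t)\equiv t^{|I|}(1+p_It)\pmod{t^{\nu+1}}.
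\end{equation}

Now fix $s\geq1$. For $i=1$, \dots, $j$ in turn, perform a series of $s$
blow-ups. The first centre is the current transform of $Z_i$, and each
later centre is the intersection of the newest exceptional divisor with
the strict transform of $E_{n-2i+1}$. In terms of fans, we are subdividing
$j$ two-dimensional faces of one cone, no two of which share a ray. All
centres of the $i$th series are isomorphic and of codimension $2$, so the
series adds $st$ times their polynomial to $h$. It also induces the
corresponding series on $Z_I$ whenever $i\notin I$. By induction on $j$,
the total increase in $h$ is therefore
\[
\sum_{I\neq\varnothing}(st)^{|I|}\,h(Z_I;t).
\]
Including the $n$ initial points and applying \eqref{hzi}, we obtain an
element $a_s\in A_n$ for which
\[
\sum_{k=1}^\nu g_k(a_s)t^k\equiv
nt+\sum_{I\neq\varnothing}(st)^{|I|}(1+p_It)\pmod{t^{\nu+1}}.
\]
Thus $g_k(a_s)=0$ for $k>j$, and $g_j(a_s)=s^j+2s^{j-1}$. For $k<j$ we
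have $0\leq g_k(a_s)\leq C_2s^k$, where $C_2$ depends only on $n$.

The ratio $g_j(a_{s+1})/g_j(a_s)$ tends to $1$. So there is an $N_0$ such
that, whenever $N\geq N_0$, some $s$ satisfies
$N/2\leq g_j(a_s)\leq N$. In that case $s^k\leq N^{k/j}$. Choose this
$a_s$, and repeat with the remainder $N-g_j(a_s)$ until it is less than
$N_0$; then finish with copies of \eqref{unit}. The sum $a$ has
$g_j(a)=N$ and $g_k(a)=0$ for $k>j$, while
\[
0\leq g_k(a)\leq C_2N^{k/j}\sum_{i\geq0}2^{-ik/j}+2N_0
\]
for $k<j$. This gives the required bound when $N\geq1$. For $N=0$ we take
$a=0$.
\end{proof}

\begin{prop}\label{gvec}
There is a constant $0<\varepsilon_1\leq1$ such that every vector
$(v_1,\dots,v_\nu)$ of nonnegative integers satisfying
\[
v_{k+1}^{1/(k+1)}\leq\varepsilon_1\,v_k^{1/k}\qquad(1\leq k<\nu)
\]
is $g(a)$ for some $a\in A_n$.
\end{prop}
\begin{proof}
Put $\varepsilon_1=1/(\nu C_1)$. We choose $a^{(\nu)}$, \dots, $a^{(1)}$
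in descending order, applying Lemma \ref{step} at the $j$th position with
\[
N_j=v_j-\sum_{i>j}g_j(a^{(i)}).
\]
To see that this is legitimate, assume that $0\leq N_i\leq v_i$ for all
$i>j$. Then
\[
0\leq\sum_{i>j}g_j(a^{(i)})\leq C_1\sum_{i>j}v_i^{j/i}
\leq\nu C_1\varepsilon_1v_j=v_j,
\]
so $0\leq N_j\leq v_j$ also. The sum of the $a^{(j)}$ is the required
element.
\end{proof}

Applied to $\CP^n$, Proposition \ref{gvec} shows that all these vectors
are $g$-vectors of toric varieties. Up to the constant $\varepsilon_1$, it
is an analogue for smooth polytopes of the existence theorem of Billera
and Lee \cite{bl}.

\section{Cobordism Classes}\label{classes}

We now assemble the two constructions, and then discuss the consequences
and the limits of the result.

\begin{thm}\label{main}
For every $n\geq3$ there are constants $C>0$ and $\varepsilon>0$ with the
following property. If $\alpha\in\Om^U_{2n}$ has Todd genus $1$, and
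satisfies
\[
g_k(\alpha)\geq C\quad(1\leq k\leq\nu),\qquad
g_{k+1}(\alpha)\leq\varepsilon\,g_k(\alpha)^{1+1/k}\quad(1\leq k<\nu),
\]
then $\alpha$ contains a smooth projective toric variety.
\end{thm}
\begin{proof}
Let $\alpha_0$ be given by Theorem \ref{coset}. It is toric, so
$\Td(\alpha_0)=1$ and $g_k(\alpha_0)\geq0$. Put
\[
C=1+2\max_kg_k(\alpha_0)\qquad\text{and}\qquad
\varepsilon=\varepsilon_1^\nu/4.
\]
If $\alpha$ satisfies the hypotheses, then the integers
$v_k=g_k(\alpha)-g_k(\alpha_0)$ lie between $g_k(\alpha)/2$ and
$g_k(\alpha)$. Therefore
\[
v_{k+1}\leq\varepsilon\,(2v_k)^{1+1/k}
\leq\varepsilon_1^{k+1}v_k^{1+1/k}
\]
for $k<\nu$, and Proposition \ref{gvec} provides $a\in A_n$ with
$g(a)=v$. The class $\alpha-a$ has the same values of $\Td$ and $g$ as
$\alpha_0$, and so lies in $\alpha_0+J_n$ by \eqref{jn}. It is toric by
Theorem \ref{coset}, and $\alpha$ is toric by \eqref{add}.
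\end{proof}

When classes are ordered by the size of their Chern numbers, the gap
between \eqref{nec} and \eqref{suf} is negligible.

\begin{cor}\label{density}
Let $n\geq3$, and consider the classes in $\Om_n$ with $\Td=1$ and all
$g_k\geq0$, whose Chern numbers are at most $R$ in absolute value. The
proportion which fail to be toric is $O(R^{-1/\nu})$ as $R\to\infty$.
\end{cor}
\begin{proof}
The classes with $\Td=1$ form an affine lattice of rank $e=p(n)-1$, on
which the $g_k$ are independent affine functions by \eqref{jn}. So the
number under consideration is at least a constant multiple of $R^e$, for
large $R$. Each has $g_k=O(R)$ for all $k$. If it violates \eqref{suf},
then some $g_k$ is $O(R^{1-1/\nu})$, and there are $O(R^{e-1/\nu})$ such
classes.
\end{proof}

\begin{cor}\label{linear}
Let $n\geq3$. A real linear combination of Chern numbers is bounded below
on $n$-dimensional toric varieties if and only if it has the form
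$b_0\Td+\sum_kb_kg_k$, with $b_k\geq0$ for $1\leq k\leq\nu$. Its minimum
is then attained by $\CP^n$.
\end{cor}
\begin{proof}
A functional which is bounded below on $\alpha_0+J_n$ vanishes on $J_n$,
and so has the stated form for some real $b_k$. On the element $a$ of
Lemma \ref{step} it takes the value $b_jN+O(N^{1-1/j})$. Since
$\alpha_0+a$ is toric for every $N$, we must have $b_j\geq0$. The
remaining claims follow from \eqref{nec} and the equation $g(\CP^n)=0$.
\end{proof}

The complement to $J_n$ described after \eqref{jn} consists of
decomposables when $n\geq3$. So the Milnor number $s_n$ takes all its
possible values on each coset of $J_n$. Theorem \ref{main} therefore
contains the existence of toric polynomial generators \cite{su,wi2}, and
allows us to prescribe their Betti numbers anywhere in the region
\eqref{suf}.

Some lower bound $C$ is necessary. The only toric variety with $g_1=0$ is
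$\CP^n$, whereas $[\CP^n]+J_n$ is infinite for $n\geq3$. Nor can the upper
bounds in \eqref{suf} be replaced by those of the $g$-theorem, which
permits $g_2$ to be as large as $\binom{g_1+1}{2}$. The reason is the
colouring argument of Davis and Januszkiewicz \cite{dj}, in the following
quantitative form.

\begin{prop}\label{turan}
Every toric variety of dimension $n\geq4$ satisfies
\[
g_2\leq\frac12\Big(1-\frac1{2^n-1}\Big)(g_1+n+1)^2.
\]
\end{prop}
\begin{proof}
The fan has $r=g_1+n+1$ rays. If it has $e$ two-dimensional cones, then
$g_2=e-nr+\binom{n+1}{2}\leq e$. Colour each ray by the reduction of its
primitive generator modulo $2$. There are $2^n-1$ colours, and smoothness
ensures that the two rays of any two-dimensional cone are coloured
differently. If the colour classes have sizes $r_i$, then
$2e\leq r^2-\sum r_i^2\leq r^2-r^2/(2^n-1)$.
\end{proof}

An exact list of the toric classes would therefore require an exact list
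of the Betti numbers of toric varieties, and this differs from the list
for simple polytopes even asymptotically. Two problems remain. The first
is to find the true upper boundary of the region, beginning with the
limit superior of $g_2/g_1^2$ in dimension $4$. The second is to obtain
explicit values for $C$, which the convexity argument of Proposition
\ref{cone} does not supply.

\end{document}
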